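\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Eigenfunctions on a long rectangle with a curved end]{Eigenfunctions on a long rectangle with a curved end: a short proof of the Grieser--Jerison asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieser and Jerison showed that the low Dirichlet eigenvalues of an $N\times1$ rectangle with one Lipschitz end agree, up to $O(N^{-5})$, with those of a true rectangle of length $N+a$, and they proved corresponding estimates for the eigenfunctions. We give a short proof of this theorem. Each eigenvalue defines a length correction of its own, and the maximum principle and Green's formula show that these corrections form a Cauchy family. No problem on an unbounded domain is solved, and no approximate eigenfunction is constructed. We also obtain explicit upper and lower bounds for $a$, which contain the first variation formula of the same authors.
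\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\phi:[0,1]\to[0,\infty)$ be Lipschitz, put $A=\max\phi$, and for $N\geq0$ let
\[
\Omega_N=\{(x,y)\in\mathbb R^2:\ 0<y<1,\ -\phi(y)<x<N\}.
\]
Thus $\Omega_N$ consists of the rectangle $R_N=(0,N)\times(0,1)$ and a fixed end $\Omega_0$. We write $\mu_m(\Omega_N)$ for the $m$th eigenvalue, counting multiplicity, of
\[
(\Delta+\mu)u=0\ \text{ in }\Omega_N,\qquad u=0\ \text{ on }\partial\Omega_N .
\]
The purpose of this paper is to give a short proof of the main theorem of Grieser and Jerison \cite[Theorem 1]{GJ09}. We state it with the dependence on $m$ made explicit.

\begin{theorem}\label{main}
There is a number $a=a(\phi)\in[0,A]$ with the following properties. If $m\geq1$ and $N\geq\pi m(A+1)$, then $\mu_m(\Omega_N)$ is simple and
\begin{equation}\label{ev}
\Bigl|\mu_m(\Omega_N)-\pi^2-\frac{m^2\pi^2}{(N+a)^2}\Bigr|\leq Cm^4N^{-5}.
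\end{equation}
A suitably normalized eigenfunction $u_m$ satisfies, for every multiindex $\alpha$,
\begin{gather}
\sup_{x>3\log N}\Bigl|D^\alpha\Bigl(u_m(x,y)-\sin\Bigl(m\pi\frac{x+a}{N+a}\Bigr)\sin\pi y\Bigr)\Bigr|\leq C_\alpha m^3N^{-3},\label{far}\\
\sup_{x\leq3\log N}|u_m(x,y)|\leq CmN^{-1}\log N.\label{near}
\end{gather}
The constant $C$ depends only on $A$, and $C_\alpha$ only on $A$ and $\alpha$.
\end{theorem}

The second main theorem of \cite{GJ09} computes the first variation of $a$ at $\phi\equiv0$. We obtain it from a pair of inequalities valid for every $\phi$.

\begin{theorem}\label{pert}
The number $a(\phi)$ satisfies
\begin{equation}\label{twosided}
0\leq 2\int_0^1\phi\sin^2\pi y\,dy-a(\phi)\leq\int_0^1\bigl(\phi^2+(1+2\phi)\phi'^2\bigr)\sin^2\pi y\,dy.
\end{equation}
In particular $a(\epsilon\phi)=2\epsilon\int_0^1\phi\sin^2\pi y\,dy+O(\epsilon^2)$ as $\epsilon\downarrow0$.
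\end{theorem}

These two theorems are the results from which Grieser and Jerison deduce that the estimates of \cite{J95,GJ98}, for the position of the nodal line and of the maximum on a convex domain, have the right order of magnitude.

The proof in \cite{GJ09} begins by solving boundary value problems on the infinite domain $\Omega_\infty$ at the bottom of its continuous spectrum. It then constructs two matched formal series, glues them to an approximate eigenfunction, and compares this with a true one by a spectral gap argument. We start from the true eigenvalue instead, and \emph{define} a number $b=b(m,N)$ by
\[
\mu_m(\Omega_N)=\pi^2+\frac{m^2\pi^2}{(N+b)^2}.
\]
Domain monotonicity gives $0\leq b\leq A$, and the first Fourier mode of the eigenfunction is \emph{exactly} a multiple of $\sin\bigl(m\pi\frac{x+b}{N+b}\bigr)\sin\pi y$. It remains to bound the rest of the eigenfunction, and to show that $b$ hardly depends on $m$ and $N$. The first is done by the maximum principle in Section~\ref{secef}. The second is done in Section~\ref{secas} by Green's formula for two eigenfunctions, and $a$ appears as the limit of $b$. Theorem~\ref{pert} is proved in Section~\ref{secpert}. The argument uses that $\Omega_N$ lies in the strip $0<y<1$. We do not treat the expansions to all orders, which are a separate result of \cite{GJ09}.

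A second route to these asymptotics is Grieser's theorem on neighborhoods of graphs \cite{Gr}; see also Molchanov and Vainberg \cite{MV}. It applies far more generally, gives all orders, and is also uniform in $m$, but it rests on the scattering theory of cylindrical ends and on approximate eigenfunctions. Related problems with mixed boundary conditions are studied by asymptotic methods in \cite{CDN,CN}. The individual tools used below are old. Splitting off the first Fourier mode of a true eigenfunction is basic to \cite{GJ96} and, for perturbed rectangles, to \cite{BCM,BGM}. Comparison with positive solutions is used in \cite{J95,GJ96}, and the way we absorb one boundary term is the contraction estimate of Schwarz's alternating method. Lemma~\ref{compare} adapts Bethe's derivation of the effective range formula \cite{Be}, in which the Wronskian identity for two solutions is subtracted from the one for their asymptotic forms. The bounds \eqref{twosided} are modeled on Rayleigh's variational estimates for the end correction of a pipe \cite{Ra}. Our contribution is the observation that these tools suffice once the length correction is read off from the eigenvalue.

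\section{Eigenfunctions on the finite domain}\label{secef}

All functions are real. Constants $C$, and those implicit in $O(\cdot)$, depend only on $A$. We use the standard fact that a Dirichlet eigenfunction on a bounded Lipschitz domain is continuous on the closure and zero on the boundary \cite[Chapter 8]{GT}. By odd reflection, an eigenfunction on $\Omega_N$ is also smooth up to the boundary where $x>0$.

Call $(m,N)$ \emph{admissible} if $N\geq\pi m(A+1)$. The $m$th eigenvalue of an $l\times1$ rectangle with $l\geq m$ is $\pi^2+m^2\pi^2/l^2$, and $R_N\subset\Omega_N\subset(-A,N)\times(0,1)$. So for admissible $(m,N)$, domain monotonicity gives a unique $b=b(m,N)\in[0,A]$ with
\begin{equation}\label{defb}
\mu:=\mu_m(\Omega_N)=\pi^2+k^2,\qquad k=\frac{m\pi}{N+b}.
\end{equation}
Note that $1/N\leq k\leq m\pi/N\leq1/(A+1)$. Put
\[
f(x)=\frac{\sin k(x+b)}{k},
\]
so that $f''+k^2f=0$, $f(N)=0$ and $|f(x)|\leq|x+b|$.

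\begin{proposition}\label{structure}
If $(m,N)$ is admissible, then $\mu$ is simple and has an eigenfunction of the form
\[
u(x,y)=f(x)\sin\pi y+w(x,y),
\]
where
\begin{align}
\int_0^1w(x,y)\sin\pi y\,dy&=0&&\text{for }0\leq x\leq N,\label{orth}\\
|w|&\leq2A&&\text{on }\Omega_1,\label{bound}\\
|D^\alpha w|&\leq C_\alpha e^{-4x}&&\text{for }1\leq x\leq N.\label{decay}
\end{align}
\end{proposition}

We need the maximum principle for $\Delta+\mu$ on the short domain $\Omega_1$.

\begin{lemma}\label{maxp}
If $v\in H^1(\Omega_1)\cap C(\overline{\Omega_1})$ solves $(\Delta+\mu)v=0$ and $v\leq0$ on $\partial\Omega_1$, then $v\leq0$ on $\Omega_1$.
\end{lemma}

\begin{proof}
The function $v_+=\max(v,0)$ lies in $H^1_0(\Omega_1)$, and testing the equation with it gives $\int|\nabla v_+|^2=\mu\int v_+^2$. Since $\mu<\pi^2+\pi^2/(A+1)^2\leq\mu_1(\Omega_1)$, this forces $v_+=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
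Let $u$ be any element of the eigenspace. Its Fourier coefficients $u^{(j)}(x)=2\int_0^1u(x,y)\sin j\pi y\,dy$ are continuous on $[0,N]$, vanish at $N$, and solve $(u^{(j)})''=(j^2\pi^2-\mu)u^{(j)}$. In particular $u^{(1)}=cf$ for a number $c$, which depends linearly on $u$. On all of $\overline{\Omega_N}$ define
\[
w=u-cf(x)\sin\pi y,\qquad\text{and put}\quad M=\max_{\overline{\Omega_1}}|w|.
\]
Then $(\Delta+\mu)w=0$ and \eqref{orth} holds. For $0<x\leq N$,
\begin{equation}\label{series}
w(x,y)=\sum_{j\geq2}c_jE_j(x)\sin j\pi y,\qquad E_j(x)=\frac{\sinh\kappa_j(N-x)}{\sinh\kappa_jN},
\end{equation}
where $\kappa_j=(\pi^2(j^2-1)-k^2)^{1/2}\in[2j,\pi j]$. The $c_j$ are the Fourier coefficients of $w(0,\cdot)$, so $|c_j|\leq2M$. Directly from the formula for $E_j$,
\begin{equation}\label{Ej}
0\leq E_j(x)\leq e^{-2jx},\qquad|\partial_x^pE_j(x)|\leq3(\pi j)^pe^{-2jx}.
\end{equation}

We now estimate $w$ on $\partial\Omega_1$. It vanishes for $y=0$ and $y=1$. On the curved side we have $u=0$ and $|x+b|\leq A$, so
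\[
|w|\leq|c|A\sin\pi y.
\]
On the side $x=1$, \eqref{series}, \eqref{Ej} and $|\sin j\pi y|\leq j\sin\pi y$ give
\[
|w|\leq2M\sum_{j\geq2}je^{-2j}\,\sin\pi y\leq\frac M4\sin\pi y.
\]
The function $h=2\cos kx\,\sin\pi y$ solves $(\Delta+\mu)h=0$. On $\overline{\Omega_1}$ we have $|kx|\leq1$, hence $\sin\pi y\leq h\leq2$. Therefore Lemma~\ref{maxp} applies to $\pm w-Kh$ with $K=\max(|c|A,M/4)$. It gives $M\leq2K=\max(2|c|A,M/2)$, that is,
\begin{equation}\label{key}
M\leq2|c|A.
\end{equation}

If $c=0$, then $M=0$, and so $u\equiv0$ by \eqref{series}. Thus $u\mapsto c$ is injective on the eigenspace, and $\mu$ is simple. Normalize $u$ by $c=1$. Then \eqref{key} is \eqref{bound}, and \eqref{decay} follows by differentiating \eqref{series} term by term and using \eqref{Ej}.
\end{proof}

\section{Asymptotics of eigenvalues and eigenfunctions}\label{secas}

From now on $u$ denotes the eigenfunction of Proposition~\ref{structure}. For $0<L\leq N$, let $V_L$ be the space of functions in $H^1(\Omega_L)$ that vanish on $\partial\Omega_L\setminus\{x=L\}$. Green's formula takes the form
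\begin{equation}\label{green}
\int_{\Omega_L}(\nabla u\cdot\nabla v-\mu uv)=\int_0^1(u_xv)(L,y)\,dy,\qquad v\in V_L.
\end{equation}
No regularity at the curved side is needed here, since a cutoff in $x$ splits $v$ into an element of $H^1_0(\Omega_L)$ and a function supported in $x>0$.

\subsection{Comparison of two eigenfunctions}
Let $(\tilde m,\tilde N)$ be a second admissible pair, and mark the objects belonging to it with a tilde.

\begin{lemma}\label{compare}
We have $|b-\tilde b|\leq C(k^2+\tilde k^2)$.
\end{lemma}

\begin{proof}
We may assume $N\leq\tilde N$. Apply \eqref{green} with $L=N$, first to $u$ with $v=\tilde u$ and then to $\tilde u$ with $v=u$, and subtract. Since $u(N,y)=0$,
\[
(\tilde k^2-k^2)\int_{\Omega_N}u\tilde u=\int_0^1(u_x\tilde u)(N,y)\,dy.
\]
The same computation in one variable gives
\[
(\tilde k^2-k^2)\int_0^Nf\tilde f\,dx=(f'\tilde f)(N)-W,\qquad W=(f'\tilde f-f\tilde f')(0).
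\]
Subtract half of the second identity from the first. By \eqref{orth} there are no cross terms between $\sin\pi y$ and $w$, $w_x$ or $\tilde w$ for $x>0$, so what remains is
\begin{equation}\label{wronskian}
\frac W2=(\tilde k^2-k^2)\Bigl(\int_{\Omega_0}u\tilde u+\int_{R_N}w\tilde w\Bigr)-\int_0^1(w_x\tilde w)(N,y)\,dy.
\end{equation}
On $\Omega_0$ we have $|u|,|\tilde u|\leq3A$. Together with \eqref{bound} and \eqref{decay}, this shows that the two integrals in the large parentheses are $O(1)$. The last integral is $O(e^{-8N})$, hence $O(k^2)$ because $k\geq1/N$. So $W=O(k^2+\tilde k^2)$. On the other hand, Taylor's formula gives
\[
W=\cos kb\,\frac{\sin\tilde k\tilde b}{\tilde k}-\cos\tilde k\tilde b\,\frac{\sin kb}{k}=\tilde b-b+O(k^2+\tilde k^2).\qedhere
\]
\end{proof}

\subsection{Passage to the limit, proof of Theorem \ref{main}}
By Lemma~\ref{compare}, $b(1,N)$ satisfies the Cauchy criterion as $N\to\infty$. Let $a\in[0,A]$ be its limit. Taking $\tilde m=1$ and $\tilde N\to\infty$ in the lemma, we get
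\begin{equation}\label{rate}
|b(m,N)-a|\leq Cm^2N^{-2}
\end{equation}
for every admissible pair. Hence $k_*=m\pi/(N+a)$ satisfies
\begin{equation}\label{kstar}
|k-k_*|\leq m\pi N^{-2}|b-a|\leq Cm^3N^{-4}.
\end{equation}
As $k+k_*\leq2m\pi/N$, this and \eqref{defb} prove \eqref{ev}. Simplicity was shown in Proposition~\ref{structure}.

Now set
\[
u_m=ku=\sin k(x+b)\,\sin\pi y+kw.
\]
Since $k(N+b)=k_*(N+a)=m\pi$,
\[
\sin k(x+b)-\sin k_*(x+a)=(-1)^{m+1}\bigl(\sin k(N-x)-\sin k_*(N-x)\bigr).
\]
We have $|\partial_t\partial_x^p\sin t(N-x)|\leq N+p$ for $0\leq t\leq1$ and $0\leq x\leq N$. So by \eqref{kstar}, the $p$th derivative of this difference is at most $C(1+p)m^3N^{-3}$ in absolute value on $[0,N]$. For $x>3\log N$ we also have $|D^\alpha(kw)|\leq C_\alpha N^{-12}$ by \eqref{decay}. This proves \eqref{far}. Finally, for $x\leq3\log N$,
\[
|u_m|\leq k\bigl(|x+b|+|w|\bigr)\leq m\pi N^{-1}(3\log N+C),
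\]
which gives \eqref{near} since $\log N>1$. \qed

\begin{remark}
In \cite{GJ09} the constant is defined through a solution $U$ of the Dirichlet problem for $\Delta+\pi^2$ on $\Omega_\infty$ which differs from $(x+a)\sin\pi y$ by an exponentially decaying function, and it is then expressed by the scattering phase. Since \eqref{ev} determines $a$, that constant is the same as ours. One can also see this directly, by running the proof of Lemma~\ref{compare} with $\tilde u=U$ and $\tilde k=0$.
\end{remark}

\section{Dependence on the shape of the end}\label{secpert}

We now prove Theorem~\ref{pert}. Write
\[
I=\int_0^1\phi\sin^2\pi y\,dy=\int_{\Omega_0}\sin^2\pi y,\qquad
J=\int_0^1\bigl(\phi^2+(1+2\phi)\phi'^2\bigr)\sin^2\pi y\,dy,
\]
so that the claim is $2I-J\leq a\leq2I$. Take $m=1$, $N$ large and $L=\sqrt N$. On $V_L$ define
\begin{gather*}
Q(v_1,v_2)=\int_{\Omega_L}(\nabla v_1\cdot\nabla v_2-\pi^2v_1v_2),\qquad Q(v)=Q(v,v),\\
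\ell(v)=\int_0^1v(0,y)\sin\pi y\,dy=\int_{\Omega_0}v_x\sin\pi y.
\end{gather*}
Extend $v$ by zero to $(-A,L)\times(0,1)$ and use $\int_0^1v_y^2\,dy\geq\pi^2\int_0^1v^2\,dy$ on vertical segments. This gives $Q(v)\geq\int_{\Omega_L}v_x^2$. By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{positive}
Q(v)\geq0,\qquad\ell(v)^2\leq I\,Q(v).
\end{equation}
The next lemma shows that $\ell$ is almost represented, with respect to $Q$, by the function $z=u-x_+\sin\pi y\in V_L$, where $x_+=\max(x,0)$.

\begin{lemma}\label{represent}
For bounded $v\in V_L$ we have $Q(z,v)=\ell(v)+O(N^{-1}\sup|v|)$. Moreover, $\ell(z)$ and $Q(z)$ both tend to $a/2$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Integration by parts in $y$ gives
\[
Q(x_+\sin\pi y,v)=\int_{R_L}v_x\sin\pi y=\int_0^1v(L,y)\sin\pi y\,dy-\ell(v).
\]
Combining this with \eqref{green}, we find
\[
Q(z,v)-\ell(v)=k^2\int_{\Omega_L}uv+\int_0^1\bigl(u_x(L,y)-\sin\pi y\bigr)v(L,y)\,dy.
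\]
By Proposition~\ref{structure}, $\int_{\Omega_L}|u|\leq CL^2$ and $|u_x(L,y)-\sin\pi y|\leq C(k^2L^2+e^{-4L})$. Since $k^2L^2\leq\pi^2/N$, the first assertion follows.

Next, $|z|\leq3A$ on $\Omega_0$, and $|z|\leq|f(x)-x|+|w|\leq C(1+k^2L^3)\leq C$ on $R_L$. So we may take $v=z$ and obtain $Q(z)=\ell(z)+O(N^{-1})$. Finally $\ell(z)=f(0)/2\to a/2$ by \eqref{orth} and \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pert}]
Take $v=z$ in \eqref{positive} and let $N\to\infty$. This gives $a^2\leq2Ia$, hence $a\leq2I$.

For the other inequality take $v=g\sin\pi y\in V_L$, where
\[
g(x,y)=\begin{cases}(x+\phi(y))_+,&x\leq0,\\ \phi(y)e^{-x},&x\geq0.\end{cases}
\]
Then $\ell(v)=I$ and $|v|\leq A$. The identity
\[
v_y^2-\pi^2v^2=g_y^2\sin^2\pi y+\partial_y\bigl(\pi g^2\sin\pi y\cos\pi y\bigr)
\]
shows that
\begin{align*}
Q(v)&=\int_{\Omega_L}|\nabla g|^2\sin^2\pi y\\
&\leq\int_0^1\Bigl(\phi\,(1+\phi'^2)+\frac{\phi^2+\phi'^2}2\Bigr)\sin^2\pi y\,dy=I+\frac J2.
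\end{align*}
Therefore, by \eqref{positive} and Lemma~\ref{represent},
\[
0\leq Q(z-v)=Q(z)-2Q(z,v)+Q(v)\leq\frac a2-I+\frac J2+o(1)
\]
as $N\to\infty$. Thus $a\geq2I-J$, which completes the proof of \eqref{twosided}. When $\phi$ is replaced by $\epsilon\phi$, the number $I$ is multiplied by $\epsilon$ and $J$ becomes $O(\epsilon^2)$, with a constant depending on $\phi$. This gives the last statement of the theorem.
\end{proof}

\end{document}
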